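\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title{A Short Proof of Barvinok's Approximation Theorem\\ for Permanents and Hafnians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok proved that on $n\times n$ matrices with entries in a fixed interval $[\delta,1]$, $\delta>0$, the function $\ln\per A$ is within $\epsilon$ of a polynomial of degree $O(\ln n-\ln\epsilon)$ computable in $n^{O(\ln n-\ln\epsilon)}$ time, and that the same holds for hafnians. We give a short self-contained proof. An inner product identity keeps the zeros of the relevant univariate polynomials outside a fixed parabola. The substitution $t=\frac15\ln^2(1-z)$ then gives one power series, with coefficients bounded by $4n$, that serves for all $\delta$ at once, and the theorem follows by truncating it. The constant in the degree bound drops from $\exp(O(\delta^{-2}))$ to $\exp(O(\delta^{-1/2}))$.
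\end{abstract}

\section{Main results: permanents}\label{sec1}

This note concerns polynomial approximation of the logarithms of permanents and hafnians of positive matrices. Its purpose is to reach the main theorem of Barvinok \cite{Ba17} by a shorter route.

\subsection{Permanent}
For an $n\times n$ matrix $A=(a_{ij})$, let
$$\per A=\sum_{\sigma}\prod_{i=1}^n a_{i\sigma(i)},$$
with $\sigma$ running over all permutations of $\{1,\ldots,n\}$. Exact evaluation is $\#P$-hard \cite{Va79}. For non-negative matrices, any relative accuracy can be reached in randomized polynomial time \cite{J+04}, while recent deterministic polynomial time algorithms achieve a factor of $(1+\epsilon)^n$ \cite{DJ26} and a subexponential factor \cite{K+26}.

For matrices with entries in a fixed interval $[\delta,1]$, Barvinok \cite[Theorem 1.1]{Ba17} showed that $\ln\per A$ is uniformly close to a polynomial of logarithmic degree, which gives a deterministic quasi-polynomial algorithm. Yi \cite{Yi26} has since obtained a deterministic fully polynomial approximation scheme for these matrices, by a considerably longer argument based on scaling and Gaussian integrals. That result improves the running time but makes no assertion about polynomials of low degree.

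We prove Barvinok's theorem in the following explicit form.

\begin{thm}\label{th:per}
Let $0<\delta\le1$, let $n$ be a positive integer and let $0<\epsilon\le1$. Put
\begin{equation}\label{eq:Km}
K=e^{\sqrt{5/\delta}}\qquad\text{and}\qquad m=\left\lfloor K\ln\frac{4Kn}{\epsilon}\right\rfloor .
\end{equation}
There is a polynomial $p$ of degree at most $m$ in the entries of an $n\times n$ matrix such that
$$|\ln\per A-p(A)|\le\epsilon$$
whenever all entries of $A$ lie in $[\delta,1]$. It can be computed in $(n+1)^{O(m)}$ time, with an absolute implied constant.
\end{thm}

Time is measured in operations on real numbers. If $n/\epsilon\ge2$, and so in particular if $n\ge2$, then
$$m\le\gamma(\ln n-\ln\epsilon)\qquad\text{for}\qquad\gamma=\gamma(\delta)=K\log_2(8K).$$
Thus for $n\ge2$ we obtain the degree $O(\ln n-\ln\epsilon)$ and the time $n^{O(\ln n-\ln\epsilon)}$ stated in \cite{Ba17}. (For $n=1$ and $\epsilon$ near $1$, the degree bound needs an additive constant, as otherwise it would force $p$ to be constant.) Our $\gamma$ is $\exp(O(\delta^{-1/2}))$, whereas the argument in \cite{Ba17} gives $\exp(O(\delta^{-2}))$.

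Let $J$ be the all-ones matrix, and let
$$\Omega=\{t\in\mathbb C:\ |t|-\Re\,t<1\}.$$
This is the interior of a parabola, and it contains the ray $[0,\infty)$. Theorem \ref{th:per} rests on the following fact.

\begin{thm}\label{th:perzero}
Let $B$ and $C$ be $n\times n$ matrices with entries in $[0,1]$ that agree outside one row or outside one column. Then for all $t\in\Omega$,
$$\per(J+tC)\ne0\qquad\text{and}\qquad\Re\,\frac{\per(J+tB)}{\per(J+tC)}>0 .$$
\end{thm}

\subsection{Relation to earlier proofs}
The general plan is Barvinok's: exclude complex zeros by an induction that compares matrices differing in one row, change the variable, and truncate the Taylor series of the logarithm. In \cite{Ba17}, and in the book \cite{Ba16}, the entries vary independently in a thin rectangle that depends on $\delta$. This calls for a three-part lemma on angles, the construction and estimation of a polynomial mapping a disc into a thin rectangle, and an error bound obtained by factoring a polynomial (Lemmas 5.1, 8.1 and 7.1 of \cite{Ba17}). The parameters of these steps must then be matched to each other and to $\delta$.

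We write $A=\delta J+B$ and study only the matrices $J+tB$, which stay positive however large $t>0$ becomes. The angle estimates are then replaced by one identity (Lemma \ref{le:inner}). No polynomial map has to be constructed, because the fixed function $\frac15\ln^2(1-z)$ sends the entire unit disc into $\Omega$. No roots are needed either, because the inequality in Theorem \ref{th:perzero} already bounds the imaginary part of the logarithm. The number $\delta$ only determines where the resulting series is evaluated.

Several ingredients have precedents. Parabolas appear in this problem in the work of Etingof \cite[Section 4.2]{Et19}, who used the maximum principle and convexity to determine all complex segments of entries for which Barvinok's induction works. The non-vanishing in Theorem \ref{th:perzero}, in fact on a larger region, follows from his results. What we add is the direct verification by an identity, and the use of the whole parabola in the approximation step. Bounding a function instead of factoring it, so that a logarithmic change of variable need not be truncated, is done by Wild and Alhambra \cite{WA23}; see also \cite{H+20}. Mapping a disc into a parabola by a squared logarithm is classical, cf.\ \cite{Ro93}. None of these results is assumed below.

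\section{Main results: hafnians}\label{sec2}

\subsection{Hafnian}
For a symmetric $2n\times2n$ matrix $A=(a_{ij})$, let
$$\haf A=\sum_M\prod_{\{i,j\}\in M}a_{ij},$$
with $M$ running over all perfect matchings of the complete graph on $\{1,\ldots,2n\}$. The next statement is Theorem 2.1 of \cite{Ba17}, again with explicit constants.

\begin{thm}\label{th:haf}
Let $\delta$, $n$, $\epsilon$ and $m$ be as in Theorem \ref{th:per}. There is a polynomial $p$ of degree at most $m$ in the entries of a symmetric $2n\times2n$ matrix such that
$$|\ln\haf A-p(A)|\le\epsilon$$
whenever all entries of $A$ lie in $[\delta,1]$. It can be computed in $(n+1)^{O(m)}$ time, with an absolute implied constant.
\end{thm}

It rests on the counterpart of Theorem \ref{th:perzero}.

\begin{thm}\label{th:hafzero}
Let $B$ and $C$ be symmetric $2n\times2n$ matrices with entries in $[0,1]$ that, for some $i$, agree outside row $i$ and column $i$. Then for all $t\in\Omega$,
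$$\haf(J+tC)\ne0\qquad\text{and}\qquad\Re\,\frac{\haf(J+tB)}{\haf(J+tC)}>0 .$$
\end{thm}

\subsection{Common notation}
We treat permanents and hafnians together. From now on, $G$ is either the complete bipartite graph with $n$ vertices on each side or the complete graph on $2n$ vertices. For weights $w=(w_e)$ on the edges of $G$, put
$$Z(w)=\sum_M\prod_{e\in M}w_e,$$
summed over the perfect matchings $M$ of $G$. This is the permanent in the first case and the hafnian in the second. Let $N_n$ be the number of perfect matchings, namely $n!$ or $(2n)!/(2^nn!)$. We write $1+tb$ for the weights $(1+tb_e)$.

Section \ref{sec3} establishes Theorems \ref{th:perzero} and \ref{th:hafzero}. Section \ref{sec4} derives Theorems \ref{th:per} and \ref{th:haf} from them, and Section \ref{sec5} comments on the limits of the argument.

\section{Proofs of Theorems \ref{th:perzero} and \ref{th:hafzero}}\label{sec3}

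Write $\langle v,w\rangle=\Re(v\overline w)$ for the real inner product on $\mathbb C$. The inequality $\langle v,w\rangle>0$ says exactly that $w\ne0$ and $\Re(v/w)>0$.

\begin{lem}\label{le:inner}
Let $u_1,\ldots,u_d\in\mathbb C$, $d\ge1$, satisfy $\langle u_j,u_k\rangle>0$ for all $j,k$. If $x_j,y_j\in[0,1]$ for all $j$ and $t\in\Omega$, then
$$\Big\langle\sum_j(1+tx_j)u_j,\ \sum_j(1+ty_j)u_j\Big\rangle>0 .$$
\end{lem}

\begin{proof}
Put $u=\sum_ju_j$, $x=\sum_jx_ju_j$ and $y=\sum_jy_ju_j$. Expanding in the positive numbers $\langle u_j,u_k\rangle$, and using $x_jy_k\ge0$ and $|x_j+y_j-1|\le1$, we get
$$|u|^2>0,\qquad\langle x,y\rangle\ge0\qquad\text{and}\qquad|x+y-u|^2\le|u|^2 .$$
Therefore
\begin{align*}
\langle u+tx,\,u+ty\rangle&=(1+\Re\,t)\,|u|^2+\langle t(x+y-u),\,u\rangle+|t|^2\langle x,y\rangle\\
&\ge(1+\Re\,t-|t|)\,|u|^2>0 .\qedhere
\end{align*}
\end{proof}

Expansion in the numbers $\langle u_j,u_k\rangle$ is also the first step of \cite[Lemma 5.1]{Ba17}. The vectors for which these numbers are non-negative form the basic cone of Rugh's complex Perron--Frobenius theory \cite{Ru10}.

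\subsection{The induction}
Fix $t\in\Omega$. Both theorems assert the following: if weights $b$ and $c$ take values in $[0,1]$ and agree on all edges not containing some vertex $i$, then
\begin{equation}\label{eq:claim}
\langle Z(1+tb),\,Z(1+tc)\rangle>0 .
\end{equation}
We use induction on $n$. For a neighbor $j$ of $i$, the graph $G-\{i,j\}$ is of the same kind as $G$, with $n-1$ in place of $n$. Let $u_j$ be the value of $Z$ on this graph for the weights $1+tb$, which coincide there with $1+tc$. Sorting the perfect matchings by the partner of $i$ gives
$$Z(1+tb)=\sum_j(1+tb_{ij})u_j\qquad\text{and}\qquad Z(1+tc)=\sum_j(1+tc_{ij})u_j .$$
By Lemma \ref{le:inner}, it is enough to show that $\langle u_j,u_k\rangle>0$ for all neighbors $j,k$ of $i$.

If $n=1$, there is only one $u_j$, and it equals $1$. Let $n\ge2$. For $j\ne k$, renaming the vertex $j$ as $k$ turns $G-\{i,k\}$ into $G-\{i,j\}$ (in the bipartite case, $j$ and $k$ are on the same side). Hence $u_j$ and $u_k$ are values of $Z$ on the same smaller graph, for two weightings that agree on all edges not containing $k$. For $j=k$, the two weightings are equal. In either case the induction hypothesis gives $\langle u_j,u_k\rangle>0$. \qed

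\section{Proofs of Theorems \ref{th:per} and \ref{th:haf}}\label{sec4}

Let $a=(a_e)$ be weights in $[\delta,1]$ and put $b_e=a_e-\delta$. Then $0\le b_e\le1$ and
$$Z(a)=\delta^nZ(1+\delta^{-1}b).$$
All logarithms below are principal. For $|z|<1$, define
$$\phi(z)=\frac{s^2}{5},\qquad\text{where}\quad s=\ln(1-z).$$
Since $\Re(1-z)>0$, we have $|\Im\,s|<\pi/2$. Hence $\phi(z)\in\Omega$, because
$$|\phi(z)|-\Re\,\phi(z)=\frac25(\Im\,s)^2<\frac{\pi^2}{10}<1 .$$

\subsection{A series with bounded coefficients}
Number the vertices $1,\ldots,2n$. Let $b^{(i)}$ equal $b$ on the edges that meet $\{1,\ldots,i\}$ and $0$ on the others, so that $b^{(0)}=0$ and $b^{(2n)}=b$. Put
$$f(z)=\sum_{i=1}^{2n}\ln\frac{Z\big(1+\phi(z)b^{(i)}\big)}{Z\big(1+\phi(z)b^{(i-1)}\big)}\qquad\text{for}\quad|z|<1 .$$
The weights $b^{(i)}$ and $b^{(i-1)}$ differ only on edges containing $i$, so by (\ref{eq:claim}) each ratio is defined and has positive real part. Thus $f$ is holomorphic and $|\Im f|\le\pi n$ in the unit disc. Let $f_k$ be its Taylor coefficients at $0$. For real $z$ the ratios are positive and the sum telescopes:
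\begin{equation}\label{eq:series}
\ln\frac{Z(1+\phi(z)b)}{N_n}=f(z)=\sum_{k=1}^\infty f_kz^k\qquad\text{for}\quad-1<z<1 .
\end{equation}
In particular, the $f_k$ are real. For $0<\rho<1$ we therefore have $\Im f(\rho e^{i\theta})=\sum_kf_k\rho^k\sin k\theta$, and so
$$|f_k|\rho^k=\frac1\pi\left|\int_0^{2\pi}\Im f(\rho e^{i\theta})\sin k\theta\,d\theta\right|\le n\int_0^{2\pi}|\sin k\theta|\,d\theta=4n .$$
Letting $\rho\to1$ gives $|f_k|\le4n$ for all $k\ge1$.

\subsection{Truncating the series}
Take $K$ and $m$ from (\ref{eq:Km}) and put $r=1-1/K$, so that $\phi(r)=\delta^{-1}$. Define
$$p(a)=\ln(\delta^nN_n)+\sum_{k=1}^mf_kr^k .$$
By (\ref{eq:series}) at $z=r$,
$$|\ln Z(a)-p(a)|\le4n\sum_{k>m}r^k=4nKr^{m+1}\le4nKe^{-(m+1)/K}\le\epsilon .$$

\subsection{Computing the polynomial}
It remains to bound the degree of $p$ and the cost of finding it. A matching $M$ with $j$ edges lies in exactly $N_{n-j}$ perfect matchings. Hence, near $z=0$,
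$$f=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,h^l,\qquad\text{where}\quad
h=\frac{Z(1+\phi b)}{N_n}-1=\sum_{j=1}^n\frac{N_{n-j}}{N_n}\,\phi^j\sum_{|M|=j}\ \prod_{e\in M}(a_e-\delta).$$
Since $\phi(0)=0$, the coefficient of $z^k$ in $h$ is a polynomial in $a$ of degree at most $k$. This property passes to the powers of $h$ and, since $h(0)=0$, to $f$. So $p$ is a polynomial in $a$ of degree at most $m$.

To find $f_1,\ldots,f_m$, evaluate the last display modulo $z^{m+1}$, using $\phi=\frac15\big(\sum_{k\ge1}z^k/k\big)^2$. Only the terms with $j,l\le m$ matter. The graph has at most $2n^2$ edges, so there are at most $(2n^2+1)^m$ sets of at most $m$ edges, and at most as many monomials in $a$ of degree at most $m$. After listing the matchings among these sets, we perform $m^{O(1)}$ additions and multiplications of polynomials of degree at most $m$. The total time is $(n+1)^{O(m)}$. \qed

\section{Concluding remarks}\label{sec5}

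\subsection{The shape of the region}
For the identity matrix $I$ we have
$$\per(J+tI)=n!\sum_{k=0}^n\frac{t^k}{k!}.$$
Newman and Rivlin \cite{NR72} showed that these partial sums of the exponential series have zeros at distance $O(\sqrt n)$ from $t=n$. Hence the width of $\Omega$, which grows like $\sqrt{\Re\,t}$, is of the largest possible order. We do not know whether the constant $\gamma(\delta)$ can be made polynomial in $1/\delta$ by a different choice of $p$.

\subsection{Complex matrices and tensors}
The paper \cite{Ba17} also contains results on complex matrices and on multi-dimensional permanents, which we have not reproved. For tensors of dimension $d\ge3$, two minors in the expansion along a slice may differ in $d-1$ slices rather than one, so the induction of Section \ref{sec3} does not close as it stands.

\begin{thebibliography}{WA23}

\bibitem[Ba16]{Ba16} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Algorithms and Combinatorics 30, Springer, 2016.

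\bibitem[Ba17]{Ba17} A. Barvinok, Approximating permanents and hafnians, \emph{Discrete Analysis} 2017:2, 34 pp.; arXiv:1601.07518.

\bibitem[DJ26]{DJ26} D. Dong and V. Jain, A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix, arXiv:2609.11049, 2026.

\bibitem[Et19]{Et19} P. Etingof, Angle-restricted sets and zero-free regions for the permanent, arXiv:1905.10243, 2019.

\bibitem[H+20]{H+20} A. W. Harrow, S. Mehraban and M. Soleimanifar, Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems, \emph{Proceedings of the 52nd ACM Symposium on Theory of Computing}, 2020, 378--386.

\bibitem[J+04]{J+04} M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, \emph{Journal of the ACM} 51 (2004), 671--697.

\bibitem[K+26]{K+26} S. Kudria, J. Luo and M. Majid, Subexponential approximation of the permanent in deterministic polynomial time, arXiv:2609.10516, 2026.

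\bibitem[NR72]{NR72} D. J. Newman and T. J. Rivlin, The zeros of the partial sums of the exponential function, \emph{Journal of Approximation Theory} 5 (1972), 405--412; correction, ibid.\ 16 (1976), 299--300.

\bibitem[R{\o}93]{Ro93} F. R{\o}nning, Uniformly convex functions and a corresponding class of starlike functions, \emph{Proceedings of the American Mathematical Society} 118 (1993), 189--196.

\bibitem[Ru10]{Ru10} H. H. Rugh, Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory, \emph{Annals of Mathematics} 171 (2010), 1707--1752.

\bibitem[Va79]{Va79} L. G. Valiant, The complexity of computing the permanent, \emph{Theoretical Computer Science} 8 (1979), 189--201.

\bibitem[WA23]{WA23} D. S. Wild and \'A. M. Alhambra, Classical simulation of short-time quantum dynamics, \emph{PRX Quantum} 4 (2023), 020340; arXiv:2210.11490.

\bibitem[Yi26]{Yi26} Z. Yi, Diffuse Gaussian truncation for deterministic approximate counting, arXiv:2609.04079, 2026.

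\end{thebibliography}

\end{document}
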